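\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\contract}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The Waring rank of binomials is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that computing the Waring rank of a sum of two monomials, with exponents written in binary, is NP-hard. The proof rests on a description of the decompositions attaining the apolarity lower bound: for a large class of binomials, they are symmetric differences of two complete intersections, governed by a congruence between two determinants. The same construction gives the Waring rank of a family of binomials in any number of variables.
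\end{abstract}

\maketitle

\section{Introduction}

A \emph{Waring decomposition} of a complex form $F$ of degree $d$ is a finite set of points $[\ell_1],\dots,[\ell_r]$, where the $\ell_i$ are linear forms, such that $F$ lies in the span of $\ell_1^d,\dots,\ell_r^d$. The least possible $r$ is the \emph{Waring rank} $\rmR(F)$, and the decompositions of this length are called minimal.

The rank of a generic form is known \cite{AH}, while computing the rank of an arbitrary one is NP-hard, as conjectured in \cite{HL} and proved in \cite{Shi}. This leaves room for explicit answers when the form is simple enough, and forms with very few terms have been a natural testing ground. Carlini, Catalisano and Geramita \cite{CCG} proved that
\begin{equation}\label{eqn: monomial}
\rmR(x_0^{a_0}\cdots x_n^{a_n})=(a_1+1)\cdots(a_n+1)\qquad\text{if }1\le a_0\le a_1,\dots,a_n,
\end{equation}
and that rank is additive on sums of pairwise coprime monomials of degree at least two. The minimal decompositions of a monomial are complete intersections \cite{BBT}. The next case is a sum of two monomials with a common factor. Here there are formulas in two variables \cite{BM} and, more generally, when the apolar ideal is a complete intersection \cite{BCMS}. Upper bounds for some other binomials are given in \cite{CV}. Chiantini, Gesmundo and Marziali \cite{CGM} computed the rank of $x^ky^kz^k+\ell^{3k}$. They single out the poor understanding of decompositions of binomials as an obstacle in the study of debordering in algebraic complexity \cite{DGIJL}.

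We show that, unless $\mathrm{P}=\mathrm{NP}$, these results do not extend to an efficiently computable formula for all binomials.

\begin{theorem}\label{thm: main}
Consider the problem of deciding, given two monomials $M_1,M_2$ of the same degree, whether
\[
\rmR(M_1+M_2)=\rmR(M_1)+\rmR(M_2)-2\,\rmR(\gcd(M_1,M_2)).
\]
\begin{itemize}
\item If the exponents are written in binary, the problem is NP-hard.
\item Unless $\mathrm{FPT}=\mathrm{W}[1]$, it cannot be solved even in time polynomial in the degree.
\end{itemize}
\end{theorem}

The right-hand side is computable in polynomial time by \eqref{eqn: monomial}, so both statements apply to the computation of $\rmR(M_1+M_2)$. The assumption $\mathrm{FPT}\ne\mathrm{W}[1]$ is a consequence of the Exponential Time Hypothesis. Theorem~\ref{thm: main} is proved in Section~\ref{sec: hardness}. The number of variables in our reductions is unbounded, and we do not know whether the problem is NP-hard for exponents written in unary.

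The hardness comes from a geometric description of minimal decompositions. The coefficients of a binomial can be changed by rescaling a variable, so we write $x^{[a]}=\prod_i x_i^{a_i}/a_i!$ and consider
\begin{equation}\label{eqn: F}
F=z^{e-1}\bigl(x^{[a+\alpha]}y^{[b]}-x^{[a]}y^{[b+\beta]}\bigr),\qquad e\ge2,\quad x^\alpha\nmid x^a,\quad y^\beta\nmid y^b.
\end{equation}
Here $a,\alpha\in\bbN^m$, $b,\beta\in\bbN^n$ and $|\alpha|=|\beta|=\delta$. Set $p_i=a_i+1$, $q_j=b_j+1$ and
\[
N_0=\prod_ip_i\prod_jq_j,\qquad N_1=\prod_i(p_i+\alpha_i)\prod_jq_j,\qquad N_2=\prod_ip_i\prod_j(q_j+\beta_j).
\]
Let $N=N_1+N_2-2N_0$, and let $\mu$ be the largest of the numbers $p_i+\alpha_i$ and $q_j+\beta_j$.

Let $S=\bbC[X_1,\dots,X_m,Y_1,\dots,Y_n]$ be the coordinate ring of the affine space $\bbA$ of linear forms in which $z$ has coefficient $1$. An \emph{admissible system} consists of column vectors $f\in S^m$, $g\in S^n$ and square matrices $P=\diag(X_i^{\alpha_i})+P'$, $Q=\diag(Y_j^{\beta_j})+Q'$ over $S$ such that
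\begin{equation}\label{eqn: admissible}
\begin{aligned}
\deg(f_i-X_i^{p_i})&\le p_i-e, &\qquad \deg P'_{il}&\le p_i+\alpha_i-e-p_l,\\
\deg(g_j-Y_j^{q_j})&\le q_j-e, & \deg Q'_{jl}&\le q_j+\beta_j-e-q_l.
\end{aligned}
\end{equation}
A negative bound means that the polynomial is zero. Such a system defines three complete intersection subschemes of $\bbA$, of lengths $N_0,N_1,N_2$:
\[
\bbU_0=V(f,g),\qquad \bbU_1=V(Pf,g),\qquad \bbU_2=V(f,Qg).
\]
Note that $\bbU_0=\bbU_1\cap\bbU_2$. We call the system \emph{balanced} if
\begin{enumerate}[(a)]
\item $\bbU_1=\bbU_0\sqcup\bbX_1$ and $\bbU_2=\bbU_0\sqcup\bbX_2$ as schemes, with $\bbX_1$ and $\bbX_2$ reduced;
\item $\det P\equiv\det Q$ modulo $(f,g)$.
\end{enumerate}

\begin{theorem}\label{thm: structure}
Let $F$ be as in \eqref{eqn: F}. Then $\rmR(F)\ge N$, and every balanced system gives a decomposition $\bbX_1\cup\bbX_2$ of $F$ of length $N$. If $\delta\ge3\mu$, every decomposition of length $N$ arises in this way. In that case, $\rmR(F)=N$ if and only if a balanced system exists.
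\end{theorem}

To deduce Theorem~\ref{thm: main}, we choose exponents for which \eqref{eqn: admissible} forces $P$ and $Q$ to be block triangular. Condition (b) then asks to split $\det P$ into factors of prescribed degrees, and condition (a) prevents the determinants of its blocks from being split. This is a bin packing problem.

The inequality $\rmR(F)\ge N$ is an instance of the method of \cite{CCG,CCCGW}; our contribution is the analysis of the equality case. The analogous analysis for monomials is in \cite{BBT}, and decompositions of several monomials with common points are used in \cite{CV}. The shape of $N$ reflects the fact that the apolar algebra of $F/z^{e-1}$ is a connected sum in the sense of \cite{AAM}; see \cite{ADF} for apolar algebras of binomials. The use of initial forms to obstruct factorizations goes back to Ostrowski, and a reduction from \textsc{Partition} to the decomposition of Newton polygons appears in \cite{GL}.

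\section{Preliminaries}

Throughout, $F=z^{e-1}B$ is as in \eqref{eqn: F}, with $B=B_1-B_2$, $B_1=x^{[a+\alpha]}y^{[b]}$ and $B_2=x^{[a]}y^{[b+\beta]}$. Let $D=\deg B$ and $d=\deg F=D+e-1$. For $u\in S$, we write $u_s$ for the homogeneous component of degree $s$; the nonzero component of highest degree is the \emph{top form} of $u$. The ring $S$ acts on linear functionals $\rho\colon S\to\bbC$ by $(u\cdot\rho)(v)=\rho(uv)$. Evaluation at $\xi\in\bbA$ is denoted $\ev_\xi$.

\subsection{Apolarity theory}
The variables $X_i,Y_j,Z$ act on forms as the partial derivatives with respect to $x_i,y_j,z$. We denote this action by $\contract$, and by $\Ann(B)\subseteq S$ the ideal of operators killing $B$. Thus
\[
\Ann(B_1)=(X_i^{p_i+\alpha_i},Y_j^{q_j}),\qquad \Ann(B_2)=(X_i^{p_i},Y_j^{q_j+\beta_j}).
\]
Define $\phi(u)=u_D\contract B$. This is the coefficient of $X^{a+\alpha}Y^b$ in $u$ minus that of $X^aY^{b+\beta}$.

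\begin{lemma}\label{lem: apolar algebra}
We have $\dim S/\Ann(B)=N$. Moreover, $\Ann(B)$ and $\Ann(B_1)\cap\Ann(B_2)$ coincide in degrees less than $\delta$.
\end{lemma}

\begin{proof}
We count the derivatives of $B$ by monomials. The monomials killing $B_2$ but not $B_1$ produce, up to scalars, the $N_1-N_0$ divisors of $B_1$ which are not multiples of $x^\alpha$. Symmetrically, we obtain the $N_2-N_0$ divisors of $B_2$ which are not multiples of $y^\beta$. Since $x^\alpha\nmid x^a$ and $y^\beta\nmid y^b$, these two sets meet in the $N_0$ divisors of $x^ay^b$. The monomials killing neither term produce, for each divisor $v$ of $x^ay^b$, a combination of $vx^\alpha$ and $vy^\beta$. These $2N_0$ monomials are distinct and lie in neither set. The total is $(N_1-N_0)+(N_2-N_0)-N_0+N_0=N$.

If a form $u$ of degree $s$ satisfies $u\contract B_1=u\contract B_2\ne0$, then $B_1$ and $B_2$ have a common divisor of degree $D-s$. Hence $s\ge\delta$.
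\end{proof}

The next result is an affine version of the Apolarity Lemma and of the lower bound of \cite{CCG}, together with the information carried by the equality case.

\begin{lemma}\label{lem: apolarity}
The following hold.
\begin{enumerate}[(i)]
\item A finite set $\bbX\subseteq\bbA$ is a decomposition of $F$ if and only if some functional $\Phi=\sum_{\xi\in\bbX}c_\xi\ev_\xi$ agrees with $\phi$ on the polynomials of degree at most $d$.
\item $\rmR(F)\ge N$, and every decomposition of length $N$ is contained in $\bbA$.
\item Let $I\subseteq S$ be the ideal of a decomposition of length $N$. The top form of every nonzero element of $I$ lies in $\Ann(B)$. Conversely, every form of degree $s$ in $\Ann(B)$ is congruent modulo $I$ to a polynomial of degree at most $s-e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\deg u\le d$, let $u^h$ be the homogenization of $u$ to degree $d$ by means of $Z$. Then $u^h\contract F=(e-1)!\,\phi(u)$, and $u^h\contract\xi^d=d!\,u(\xi)$ for a linear form $\xi\in\bbA$. This proves (i).

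Let $\bbX$ be any decomposition, and let $I$ be the ideal of $\bbX\cap\bbA$. If $\deg u<d$, then $u^h$ kills the forms not involving $z$. Since $D<d$, it follows that $\phi$ vanishes on the elements of $I$ of degree at most $D$. If $u\in I$ has degree $s\le D$, then $(u_sv)\contract B=\phi(uv)=0$ for all forms $v$ of degree $D-s$, so $u_s\in\Ann(B)$. For $s>D$ this is automatic. Hence the ideal $\bar I$ of top forms of $I$ is contained in $\Ann(B)$, and
\[
\#\bbX\ge\#(\bbX\cap\bbA)=\dim S/\bar I\ge N.
\]
This proves (ii), and shows that $\bar I=\Ann(B)$ when $\#\bbX=N$.

In that case, $\phi$ vanishes on the elements of $I$ of degree at most $D+e-1$, by (i). Let $u\in I$ have degree $s$, and let $0\le i<e$. Multiplying $u$ by the forms of degree $D-s+i$, we get $u_{s-i}\in\Ann(B)$ as above. Now let $\gamma\in\Ann(B)$ be a nonzero form of degree $s$, and choose $u\in I$ with top form $\gamma$ so that $\deg(u-\gamma)$ is minimal. If this degree exceeded $s-e$, the top form of $u-\gamma$ would lie in $\Ann(B)=\bar I$, and we could lower the degree by subtracting an element of $I$. This proves (iii).
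\end{proof}

\subsection{Complete intersections and residues}
We need a few standard facts on global residues; see, for instance, \cite{CDS}. The proofs are short in our setting.

\begin{lemma}\label{lem: CI}
Let $h_1,\dots,h_r\in\bbC[T_1,\dots,T_r]$ satisfy $\deg(h_i-T_i^{k_i})\le k_i-e$, with $k_i\ge1$, and let $\calO=\bbC[T]/(h)$.
\begin{enumerate}[(i)]
\item The monomials $T^\gamma$ with $\gamma_i<k_i$ for all $i$ form a basis of $\calO$. Every $u\in(h)$ can be written as $\sum v_ih_i$ with $\deg v_ih_i\le\deg u$; in particular, its top form lies in $(T_1^{k_1},\dots,T_r^{k_r})$.
\item Let the \emph{residue} $\rho\colon\calO\to\bbC$ be the coordinate of $\tau=\prod T_i^{k_i-1}$ in this basis. If $\deg u<\deg\tau+e$, then $\rho(u)$ is the coefficient of $\tau$ in the polynomial $u$.
\item If $u\cdot\rho=0$, then $u=0$ in $\calO$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a monomial order refining the degree, the $h_i$ have pairwise coprime leading terms, so they form a Gr\"obner basis. This gives (i). A monomial of degree less than $\deg\tau+e$ which is divisible by some $T_i^{k_i}$ reduces to a combination of basis monomials of degree less than $\deg\tau$. This gives (ii). Finally, let $u$ be a nonzero combination of basis monomials, and let $T^\gamma$ be one of highest degree occurring in $u$. By (ii), $\rho(u\,\tau/T^\gamma)$ is the coefficient of $T^\gamma$ in $u$, which is nonzero.
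\end{proof}

Lemma~\ref{lem: CI} applies to the three schemes $\bbU_0,\bbU_1,\bbU_2$ of an admissible system. We denote their coordinate rings by $\calO_0,\calO_1,\calO_2$ and their residues by $\rho_0,\rho_1,\rho_2$, and we regard the residues as functionals on $S$. By part (ii),
\begin{equation}\label{eqn: residues}
\phi(u)=\rho_1(u)-\rho_2(u)\qquad\text{whenever }\deg u\le d.
\end{equation}

\begin{lemma}\label{lem: cancellation}
Suppose that an admissible system satisfies \textup{(a)}. Then $\det P$ vanishes on $\bbX_1$ and is invertible in $\calO_0$. Moreover, $\rho_1-\rho_2$ is a linear combination of the evaluations at the points of $\bbX_1\cup\bbX_2$ if and only if \textup{(b)} holds.
\end{lemma}

\begin{proof}
By Cramer's rule, $f_i\det P\in(Pf)$ for all $i$. At a point of $\bbX_1$ some $f_i$ is nonzero, so $\det P$ vanishes there. It also follows that $\det P\cdot\rho_1$ is a functional on $\calO_0$. By \eqref{eqn: admissible}, the top form of $\det P$ is $X^\alpha$. Evaluating on the basis monomials of $\calO_0$ by means of Lemma~\ref{lem: CI}(ii), we obtain the transformation law
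\[
\det P\cdot\rho_1=\rho_0.
\]
By (a), we can write $\rho_1=\rho_1'+\rho_1''$, where $\rho_1'$ is a functional on $\calO_0$ and $\rho_1''$ is a combination of evaluations on $\bbX_1$. Then $\det P\cdot\rho_1'=\rho_0$. By Lemma~\ref{lem: CI}(iii), $\det P$ is not a zero divisor in $\calO_0$. Hence it is invertible, and $\rho_1'=(\det P)^{-1}\cdot\rho_0$. In the same way, $\rho_2'=(\det Q)^{-1}\cdot\rho_0$.

Since $\bbU_0$ is disjoint from $\bbX_1\cup\bbX_2$, the functional $\rho_1-\rho_2$ is a combination of evaluations on the latter set exactly when $\rho_1'=\rho_2'$. By Lemma~\ref{lem: CI}(iii) again, this is equivalent to (b).
\end{proof}

\section{First cases}\label{sec: first cases}

We begin with the part of Theorem~\ref{thm: structure} which needs no assumption on $\delta$, and we apply it to a family where balanced systems are easy to find.

\begin{proposition}\label{prop: sufficiency}
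For every balanced system, $\bbX_1\cup\bbX_2$ is a decomposition of $F$ of length $N$. In particular, if a balanced system exists, then $\rmR(F)=N$.
\end{proposition}

\begin{proof}
The sets $\bbX_1$ and $\bbX_2$ have $N_1-N_0$ and $N_2-N_0$ points, and they are disjoint because $\bbU_1\cap\bbU_2=\bbU_0$. The statement follows from \eqref{eqn: residues}, Lemma~\ref{lem: cancellation} and Lemma~\ref{lem: apolarity}.
\end{proof}

\begin{proposition}\label{prop: formula}
Suppose that each $p_i$ and each $q_j$ is either $1$ or at least $e$, that all $\alpha_i,\beta_j$ are at least $e$, and that
\[
\sum_{\alpha_i<p_i}\alpha_i\le\sum_{\beta_j\ge q_j}(\beta_j-e),\qquad\sum_{\beta_j<q_j}\beta_j\le\sum_{\alpha_i\ge p_i}(\alpha_i-e).
\]
Then $\rmR(F)=N_1+N_2-2N_0$.
\end{proposition}

\begin{proof}
Let $f_i=X_i$ if $p_i=1$ and $f_i=X_i^{p_i}-1$ otherwise, and define $g_j$ likewise. We take $P$ and $Q$ diagonal. For $\alpha_i<p_i$ set $P_{ii}=X_i^{\alpha_i}-2$, and let $H$ be the product of these entries. It is a product of linear polynomials which do not vanish on $V(f)$. There is at least one $j$ with $\beta_j\ge q_j$, because $y^\beta\nmid y^b$. By the first inequality, we can write $H=\prod_{\beta_j\ge q_j}r_j$ with $\deg r_j\le\beta_j-e$. For these indices $j$, set
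\[
Q_{jj}=Y_j^{\beta_j-q_j}g_j+\lambda_jr_j,\qquad\lambda_j\in\bbC^*.
\]
Define the remaining diagonal entries of $Q$ and $P$ symmetrically, with a product $H'$ and scalars $\lambda_i'$. The system is admissible, and modulo $(f,g)$ we have
\[
\det P\equiv HH'\prod\lambda_i',\qquad\det Q\equiv HH'\prod\lambda_j.
\]
After substituting any of the finitely many solutions of $f=0$, each $g_jQ_{jj}$ becomes a polynomial in $Y_j$ alone, which is square-free provided that $\lambda_j$ avoids a finite set. Then $\bbU_2$ is reduced, and the same argument applies to $\bbU_1$. A general choice of scalars with $\prod\lambda_i'=\prod\lambda_j$ therefore gives a balanced system.
\end{proof}

For example, $zx_1x_2y_1y_2(x_1^2x_2^2+y_1^2y_2^2)$ has rank $64+64-2\cdot16=96$. The proof works because $H$ has linear factors, which can be distributed freely among the entries of $Q$. In Section~\ref{sec: hardness} we remove this freedom by allowing $2\le\alpha_i<e$.

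\section{Decompositions attaining the lower bound}\label{sec: structure}

This section completes the proof of Theorem~\ref{thm: structure}. The main step is Proposition~\ref{prop: lifting}, which places any decomposition of length $N$ inside $\bbU_1\cup\bbU_2$ for some admissible system. Let $A_1=S/\Ann(B_1)$ and $A_2=S/\Ann(B_2)$. The next lemma also holds with $A_2,Y,q,\beta$ in place of $A_1,X,p,\alpha$.

\begin{lemma}\label{lem: koszul}
The following hold in $A_1$.
\begin{enumerate}[(i)]
\item A homogeneous element of degree less than $\delta$ which is killed by all $X_i^{p_i}$ is zero.
\item Let $s$ be an integer with $p_i+s<\delta-\alpha_i$ for all $i$. Let $\theta_i$ be homogeneous of degree $p_i+s$, and suppose that $X_l^{p_l}\theta_i=X_i^{p_i}\theta_l$ for all $i,l$. Then there is a homogeneous $\theta$ of degree $s$ such that $\theta_i=X_i^{p_i}\theta$ for all $i$.
\end{enumerate}
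\end{lemma}

\begin{proof}
The statements concern $H^0$ and $H^1$ of the Koszul cochain complex of $X_1^{p_1},\dots,X_m^{p_m}$ on $A_1$. This complex is the tensor product over $\bbC$ of $\bbC[Y]/(Y_j^{q_j})$ and the two-term complexes
\[
\bbC[X_i]/(X_i^{p_i+\alpha_i})\xrightarrow{\ X_i^{p_i}\ }\bbC[X_i]/(X_i^{p_i+\alpha_i}),
\]
whose kernels consist of the multiples of $X_i^{\alpha_i}$. By the K\"unneth formula, $H^0$ consists of the multiples of $X^\alpha$, which has degree $\delta$. Likewise, $H^1$ is spanned by cocycles with a single nonzero entry, say the $i$-th, which is a monomial divisible by $X^\alpha/X_i^{\alpha_i}$. Such an entry has degree at least $\delta-\alpha_i$. Hence both groups vanish in the given degrees.
\end{proof}

\begin{proposition}\label{prop: lifting}
Suppose $\delta\ge3\mu$, and let $I\subseteq S$ be the ideal of a decomposition of $F$ of length $N$. There is an admissible system such that $I$ contains all the polynomials
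\begin{equation}\label{eqn: generators}
f_ig_j,\qquad(Pf)_i,\qquad(Qg)_j.
\end{equation}
\end{proposition}

\begin{proof}
Say that an admissible system has \emph{precision} $\nu$ if each polynomial $u$ in \eqref{eqn: generators} is congruent modulo $I$ to a polynomial of degree at most $\deg u-\nu$. For the system with $f_i=X_i^{p_i}$, $g_j=Y_j^{q_j}$ and $P'=Q'=0$, the polynomials \eqref{eqn: generators} are monomials in $\Ann(B)$. By Lemma~\ref{lem: apolarity}(iii), this system has precision $e$. A system of sufficiently large precision proves the statement, so it is enough to pass from precision $\nu\ge e$ to precision $\nu+1$.

For each $u$ in \eqref{eqn: generators}, choose a representative modulo $I$ of degree at most $\deg u-\nu$, and take its homogeneous component of degree $\deg u-\nu$. Call these forms $\psi_{ij}$, $\psi_i$ and $\chi_j$, respectively. Substitute the representatives in the identities
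\begin{align*}
f_l(f_ig_j)&=f_i(f_lg_j), & g_l(f_ig_j)&=g_j(f_ig_l),\\
g_j(Pf)_i&=\textstyle\sum_lP_{il}(f_lg_j), & f_i(Qg)_j&=\textstyle\sum_lQ_{jl}(f_ig_l).
\end{align*}
The differences of the two sides become elements of $I$, whose top forms lie in $\Ann(B)$. Taking the components of the highest possible degree, we obtain, modulo $\Ann(B)$,
\begin{align}
X_l^{p_l}\psi_{ij}&\equiv X_i^{p_i}\psi_{lj}, & Y_l^{q_l}\psi_{ij}&\equiv Y_j^{q_j}\psi_{il},\label{eqn: syz1}\\
Y_j^{q_j}\psi_i&\equiv X_i^{\alpha_i}\psi_{ij}, & X_i^{p_i}\chi_j&\equiv Y_j^{\beta_j}\psi_{ij}.\label{eqn: syz2}
\end{align}
These relations have degree at most $3\mu-\nu<\delta$. By Lemma~\ref{lem: apolar algebra}, they hold in both $A_1$ and $A_2$.

Both $\deg\psi_{ij}+\alpha_i$ and $\deg\psi_{ij}+\beta_j$ are less than $\delta$, so Lemma~\ref{lem: koszul}(ii) applies to \eqref{eqn: syz1}. It gives forms $\dot g_j$ and $\dot f_i$, of degrees $q_j-\nu$ and $p_i-\nu$, such that $\psi_{ij}=X_i^{p_i}\dot g_j$ in $A_1$ and $\psi_{ij}=Y_j^{q_j}\dot f_i$ in $A_2$. Since $Y_j^{q_j}=0$ in $A_1$ and $X_i^{p_i}=0$ in $A_2$, we get
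\begin{equation}\label{eqn: correction1}
\psi_{ij}\equiv X_i^{p_i}\dot g_j+Y_j^{q_j}\dot f_i\pmod{\Ann(B)}.
\end{equation}
By \eqref{eqn: syz2}, the form $\psi_i-X_i^{\alpha_i}\dot f_i$ is killed in $A_2$ by all $Y_j^{q_j}$. By Lemma~\ref{lem: koszul}(i), it lies in $\Ann(B_2)$, which is contained in $(X_1^{p_1},\dots,X_m^{p_m})+\Ann(B)$. The symmetric argument applies to $\chi_j$. Therefore
\begin{equation}\label{eqn: correction2}
\psi_i\equiv X_i^{\alpha_i}\dot f_i+\sum_l\dot P_{il}X_l^{p_l},\qquad\chi_j\equiv Y_j^{\beta_j}\dot g_j+\sum_l\dot Q_{jl}Y_l^{q_l}\pmod{\Ann(B)}
\end{equation}
for some forms $\dot P_{il}$ and $\dot Q_{jl}$ of degrees $p_i+\alpha_i-\nu-p_l$ and $q_j+\beta_j-\nu-q_l$.

The system $(f-\dot f,\,g-\dot g,\,P-\dot P,\,Q-\dot Q)$ is admissible because $\nu\ge e$. Passing to it subtracts from each polynomial $u$ in \eqref{eqn: generators} the corresponding right-hand side of \eqref{eqn: correction1} or \eqref{eqn: correction2}, up to terms of degree less than $\deg u-\nu$. Hence the new polynomial is congruent modulo $I$ to a form of degree $\deg u-\nu$ in $\Ann(B)$ plus terms of lower degree. By Lemma~\ref{lem: apolarity}(iii), the new system has precision $\nu+1$.
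\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: structure}]
By Lemma~\ref{lem: apolarity} and Proposition~\ref{prop: sufficiency}, it remains to show that if $\delta\ge3\mu$, then every decomposition $\bbX$ of length $N$ comes from a balanced system. Let $\Phi=\sum c_\xi\ev_\xi$ be as in Lemma~\ref{lem: apolarity}(i). All $c_\xi$ are nonzero, because $\bbX$ is minimal. Take the system of Proposition~\ref{prop: lifting}, and let $J$ be the ideal generated by \eqref{eqn: generators}.

The functionals $\Phi,\rho_1,\rho_2$ vanish on $J$. The quotient $S/J$ is spanned by the monomials not divisible by the top forms of \eqref{eqn: generators}. These are the divisors of $X^{a+\alpha}Y^b$ and of $X^aY^{b+\beta}$, so they have degree at most $D$. By \eqref{eqn: residues}, we conclude that
\[
\Phi=\rho_1-\rho_2\qquad\text{on all of }S.
\]

Let $\bbX_1$ be the set of points of $\bbX$ at which some $f_i$ is nonzero. The space $\{u\cdot\Phi:u\in(f)\}$ is the span of the evaluations on $\bbX_1$. Since $(f)$ kills $\rho_2$, this space equals $\{u\cdot\rho_1:u\in(f)\}$. By Lemma~\ref{lem: CI}(iii), the latter is isomorphic to the kernel of $\calO_1\to\calO_0$. Hence $\#\bbX_1=N_1-N_0$.

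As $J$ vanishes on $\bbX$, the points of $\bbX_1$ lie on $\bbU_1$, and they do not lie on $\bbU_0$. Comparing lengths gives $\bbU_1=\bbU_0\sqcup\bbX_1$. Symmetrically, $\bbU_2=\bbU_0\sqcup\bbX_2$ for a subset $\bbX_2\subseteq\bbX$ with $N_2-N_0$ points. Thus (a) holds, and $\bbX=\bbX_1\sqcup\bbX_2$ by cardinality. Finally, (b) follows from Lemma~\ref{lem: cancellation}, since $\rho_1-\rho_2=\Phi$.
\end{proof}

\section{Binomials from packing problems}\label{sec: hardness}

We now attach a binomial to a packing problem. Proposition~\ref{prop: packing to system} and Proposition~\ref{prop: system to packing} show that the problem has a solution exactly when the binomial has a balanced system, and Theorem~\ref{thm: main} follows.

A \emph{packing instance} consists of an integer $e$, pairs of integers $(w_i,\ell_i)$ for $i=1,\dots,t$, and positive integers $\kappa_1,\dots,\kappa_k$, called capacities, such that
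\[
2\le w_i<e,\qquad\gcd(w_i,2e)=1,\qquad\ell_i\ge1,\qquad\kappa_{j+1}>2\kappa_j.
\]
The $i$-th item has \emph{size} $\sigma_i=2e+(\ell_i-1)w_i$, and we require that $\sum\sigma_i=\sum\kappa_j$. Denote this sum by $\sigma$. An \emph{exact packing} is a map $\pi\colon\{1,\dots,t\}\to\{1,\dots,k\}$ with $\sum_{\pi(i)=j}\sigma_i=\kappa_j$ for every $j$.

Let $h$ be the least integer with $he\ge3(2\sigma+(t+2)e)$. We define the binomial $F$ of the instance by \eqref{eqn: F}, listing the variables of $S$ and their exponent data:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll|c|c|c}
 & & p & \alpha & p+\alpha-e\\ \hline
X'_r & (1\le r\le h+k) & 1 & e & 1\\
X_{i0} & (1\le i\le t) & \sigma+ie & 2e-w_i & \sigma+(i+1)e-w_i\\
X_{il} & (1\le l\le\ell_i) & \sigma+(i+1)e-w_i & w_i & \sigma+ie\\ \hline\hline
 & & q & \beta & q+\beta-e\\ \hline
Y'_r & (1\le r\le h) & 1 & e & 1\\
Y_j & (1\le j\le k) & e+\kappa_j & e+\kappa_j & e+2\kappa_j
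\end{array}
\]
Then $|\alpha|=|\beta|=\delta=\sigma+(h+k)e$ and $\mu\le2\sigma+(t+2)e$, so $\delta\ge3\mu$. The primed variables ensure that $x^\alpha\nmid x^a$ and $y^\beta\nmid y^b$. We write $f_{il}$ and $g_j$ for the entries of $f$ and $g$ corresponding to $X_{il}$ and $Y_j$. In any admissible system, the entries corresponding to $X'_r$ and $Y'_r$ are these variables themselves.

\begin{proposition}\label{prop: packing to system}
If the instance has an exact packing, then $F$ has a balanced system.
\end{proposition}

\begin{proof}
Let $P$ be block diagonal, with an entry $(X'_r)^e+1$ for each $r$ and a block
\[
P_i=\begin{bmatrix}
X_{i0}^{2e-w_i}&1&\cdots&1\\
1&X_{i1}^{w_i}&&\\
\vdots&&\ddots&\\
1&&&X_{i\ell_i}^{w_i}
\end{bmatrix}
\]
for each item. Then $\deg\det P_i=\sigma_i$. Given an exact packing $\pi$, the polynomial $r_j=\prod_{\pi(i)=j}\det P_i$ has degree $\kappa_j$. For nonzero constants $\gamma_{il}$ and $\eta_j$, set
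\[
f_{il}=X_{il}^{p_{il}}-\gamma_{il},\qquad g_j=Y_j^{q_j}-\eta_j,
\]
and let $Q$ be diagonal, with entries $(Y'_r)^e+1$ and $g_j+r_j$. The table shows that this system is admissible. Modulo $(f,g)$, both $\det P$ and $\det Q$ equal $\prod_i\det P_i$, so (b) holds. To prove (a), it suffices to show that $\bbU_1$ and $\bbU_2$ are reduced for general constants.

For general $\gamma$, no $r_j$ vanishes at any of the finitely many solutions $\xi$ of $f=0$. Choose $\eta_j$ different from all the values $r_j(\xi)$. Then $g_j\,(g_j+r_j(\xi))$ is square-free, and so $\bbU_2$ is reduced.

The scheme $\bbU_1$ is the product of a reduced scheme and one factor for each item. Fix an item and omit it from the indices, except in $P_i$. Its factor is the fiber over $\gamma$ of the map
\[
W=\{(\xi,v)\in\bbC^{\ell+1}\times\bbC^{\ell+1}:P_i(\xi)v=0\}\longrightarrow\bbC^{\ell+1},\qquad(\xi,v)\longmapsto(\xi_l^{p_l}-v_l)_{l=0,\dots,\ell},
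\]
where $W$ has the scheme structure given by its equations. If exactly $c\ge1$ of $\xi_1,\dots,\xi_\ell$ vanish, then $\ker P_i(\xi)$ has dimension $c-1$. Hence the subset of $W$ where $\xi_1\cdots\xi_\ell=0$ has dimension $\ell$, and the general fiber misses it. On its complement, we can eliminate $v_l=-v_0\xi_l^{-w}$ for $l\ge1$. This identifies the complement with the hypersurface
\[
v_0\Bigl(\xi_0^{2e-w}-\sum_{l=1}^{\ell}\xi_l^{-w}\Bigr)=0,\qquad\xi_1\cdots\xi_\ell\ne0.
\]
It is the union of two distinct smooth hypersurfaces, so it is reduced of dimension $\ell+1$. The general fiber misses its singular locus, and is reduced by generic smoothness.
\end{proof}

For the converse, we must show that the determinant of a block cannot be shared between two entries of $Q$. The congruence (b) does not take place in a factorial ring, so we pass to norms.

\begin{lemma}\label{lem: factorization}
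Let $R$ be the polynomial ring in all the variables $X_{il}$, with $l\ge0$. Let $g_1,\dots,g_k\in R[Y_1,\dots,Y_k]$ have top forms $Y_1^{q_1},\dots,Y_k^{q_k}$. Let
\begin{equation}\label{eqn: H}
H_i=\bigl(X_{i0}^{2e-w_i}+T_i\bigr)\prod_{l=1}^{\ell_i}X_{il}^{w_i}-\sum_{l=1}^{\ell_i}c_{il}\prod_{\substack{1\le l'\le\ell_i\\ l'\ne l}}X_{il'}^{w_i},
\end{equation}
where $T_i\in R[Y]$ has degree less than $2e-w_i$ and the $c_{il}$ are nonzero constants. If
\[
H_1\cdots H_t\equiv r_1\cdots r_k\pmod{(g_1,\dots,g_k)}
\]
for some $r_j\in R[Y]$ with $\deg r_j\le\kappa_j$, then the instance has an exact packing.
\end{lemma}

\begin{proof}
The $g_j$ form a Gr\"obner basis, so $R[Y]/(g)$ is a free $R$-module of rank $L=\prod q_j$, with basis the monomials $Y^\gamma$ with $\gamma_j<q_j$. Let $\Nm(u)\in R$ be the determinant of multiplication by $u$. With $H=H_1\cdots H_t$, we have
\begin{equation}\label{eqn: norms}
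\Nm(H)=\Nm(r_1)\cdots\Nm(r_k).
\end{equation}

Give all the $Y_j$ the same weight $w>0$, and give each other variable a weight at most $w$. Suppose that all terms of $u$ have weight at most $\omega$, and let $\bar u$ be the sum of those of weight $\omega$. We claim that
\begin{equation}\label{eqn: initial norm}
\Nm(u)=(\bar u|_{Y=0})^L+\text{terms of weight less than }L\omega.
\end{equation}
Indeed, replacing $Y_j^{q_j}$ by $Y_j^{q_j}-g_j$ strictly lowers the weight. So the coefficient of $Y^{\gamma'}$ in the reduction of $uY^\gamma$ has weight at most $\omega+w(|\gamma|-|\gamma'|)$, and its part of exactly this weight is the coefficient of $Y^{\gamma'}$ in $\bar uY^\gamma$. These parts form a triangular matrix with diagonal entries $\bar u|_{Y=0}$, which proves the claim.

First give weight $1$ to all variables. The top form of $H$ is the monomial
\[
\Pi=\prod_{i=1}^t\Bigl(X_{i0}^{2e-w_i}\prod_{l=1}^{\ell_i}X_{il}^{w_i}\Bigr),
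\]
of degree $\sigma=\sum\kappa_j$. Let $\Pi_j$ be the component of degree $\kappa_j$ of $r_j|_{Y=0}$. By \eqref{eqn: norms} and \eqref{eqn: initial norm}, we have $\prod_j\Pi_j^L=\Pi^L$. Hence, up to nonzero scalars, the $\Pi_j$ are monomials of degrees $\kappa_j$ with product $\Pi$. Moreover, $\Pi_j^L$ is the top form of $\Nm(r_j)$.

Now fix $i$ and $l\ge1$, and let $E=X_{i0}^{2e-w_i}X_{il}^{w_i}$. We show that $E$ divides one of the $\Pi_j$. Give weight $w_i-2e$ to $X_{il}$ and weight $w_i$ to all other variables, so that $E$ has weight zero. For $i'\ne i$, the part of highest weight of $H_{i'}$ is its top form. To find that of $H_i$, write
\[
H_i=X_{il}^{w_i}\bigl(X_{i0}^{2e-w_i}G+\text{terms of lower degree}\bigr)-c_{il}G,\qquad G=\prod_{l'\ne0,l}X_{il'}^{w_i}.
\]
Its part of highest weight is therefore $G(E-c_{il})$. By \eqref{eqn: initial norm}, the part of highest weight of $\Nm(H)$ is
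\[
(\Pi/E)^L(E-c_{il})^L.
\]
The binomial $E-c_{il}$ is irreducible, because $c_{il}\ne0$ and $\gcd(2e-w_i,w_i)=1$. By \eqref{eqn: norms} and unique factorization in $R$, the part of highest weight of $\Nm(r_j)$ is $\Gamma_j(E-c_{il})^{L_j}$. Here $\sum L_j=L$, and the $\Gamma_j$ are single terms with product $(\Pi/E)^L$. In particular, they involve neither $X_{i0}$ nor $X_{il}$.

The term $\Gamma_jE^{L_j}$ occurs in $\Nm(r_j)$, so its degree is at most $L\kappa_j$. The product of these terms is $\Pi^L$, of degree $L\sum\kappa_j$, so equality holds for every $j$. Thus $\Gamma_jE^{L_j}$ is the top form $\Pi_j^L$ of $\Nm(r_j)$. Comparing the exponents of $X_{i0}$ and $X_{il}$, we see that $L$ divides both $L_j(2e-w_i)$ and $L_jw_i$, hence $L$ divides $L_j$. So $L_j=L$ for exactly one $j$. For this index, $E$ divides $\Pi_j$, and it is the only index for which $\Pi_j$ involves $X_{i0}$.

The last property shows that the index does not depend on $l$; call it $\pi(i)$. Then the whole $i$-th factor of $\Pi$, which has degree $\sigma_i$, divides $\Pi_{\pi(i)}$. Taking degrees, $\pi$ is an exact packing.
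\end{proof}

\begin{proposition}\label{prop: system to packing}
If $F$ has a balanced system, then the instance has an exact packing.
\end{proposition}

\begin{proof}
By \eqref{eqn: admissible}, the degree of an entry of $P'$ is at most the value of $p+\alpha-e$ for its row minus the value of $p$ for its column. Put the variables $X'_r$ first, followed by the variables of the items $1,\dots,t$. The table shows that $P$ is then block lower triangular.

The first diagonal block is $\diag((X'_r)^e)$ plus a constant matrix. In the block of the $i$-th item, the upper left entry is $X_{i0}^{2e-w_i}+T_i$ with $\deg T_i\le e-w_i$. The other entries of its first row and first column are constants, and the remaining submatrix is $\diag(X_{il}^{w_i})$. So its determinant is a polynomial $H_i$ of the form \eqref{eqn: H}, for some constants $c_{il}$.

We claim that all $c_{il}$ are nonzero. If $c_{il}=0$, then $X_{il}^2$ divides $\det P$, since $w_i\ge2$. The polynomial $\Delta=(\det P)/X_{il}$ then has the same zero set as $\det P$, so it vanishes on $\bbX_1$ by Lemma~\ref{lem: cancellation}. Since $\bbX_1$ is reduced, $f_{il}\Delta$ lies in the ideal of $\bbU_1=\bbU_0\sqcup\bbX_1$. But its top form $X_{il}^{p_{il}-1}X^\alpha$ is a basis monomial of $\calO_1$. This contradicts Lemma~\ref{lem: CI}(i) and proves the claim.

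Since $e+2\kappa_j<e+\kappa_{j+1}$, the matrix $Q$ is block lower triangular as well. Its first block is $\diag((Y'_r)^e)$ plus a constant matrix. The other blocks are single entries, of the form $g_j+r_j$ with $\deg r_j\le\kappa_j$. Condition (b) now reads
\[
\lambda H_1\cdots H_t\equiv\lambda'r_1\cdots r_k\pmod{(f,g)}
\]
for some constants $\lambda,\lambda'$. As $\det P$ is invertible in $\calO_0$, we have $\lambda\ne0$. After rescaling $r_1$, we may assume that $H_1\cdots H_t-r_1\cdots r_k\in(f,g)$.

This difference has degree at most $\sigma$, while every $f_{il}$ has degree greater than $\sigma$. By Lemma~\ref{lem: CI}(i), the difference lies in the ideal generated by the primed variables and $g_1,\dots,g_k$. Setting the primed variables to zero, we conclude by Lemma~\ref{lem: factorization}.
\end{proof}

We use two known hardness results. The first is that it is NP-hard to decide whether $2r$ positive integers, written in binary, can be split into two sets of $r$ elements with the same sum \cite[Problem SP12]{GJ}. The second concerns the problem of deciding whether items with positive integer sizes, written in unary, fit into $k$ bins of a common capacity $C$. This problem is W[1]-hard with parameter $k$ \cite{JKMS}. Thus, unless $\mathrm{FPT}=\mathrm{W}[1]$, it has no algorithm whose running time is a computable function of $k$ times a polynomial in the input length.

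\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $M_1,M_2$ be the two monomials of the binomial of a packing instance. In each of $M_1$, $M_2$ and $\gcd(M_1,M_2)$, the least positive exponent is the exponent $e-1$ of $z$. By \eqref{eqn: monomial}, their ranks are $N_1$, $N_2$ and $N_0$. By Theorem~\ref{thm: structure}, Proposition~\ref{prop: packing to system} and Proposition~\ref{prop: system to packing}, the equality in Theorem~\ref{thm: main} holds if and only if the instance has an exact packing.

For the first statement, let $n_1,\dots,n_{2r}$ be positive integers. Set $w_i=2n_i+1$ and $\ell_i=2$, and let $e$ be the least power of two exceeding $\Sigma=w_1+\dots+w_{2r}$. These items have sizes $2e+w_i$. Add one more item with $w_{2r+1}=e-1$ and $\ell_{2r+1}=4r+1$, and take two capacities
\[
\kappa_1=2re+\Sigma/2,\qquad\kappa_2=\kappa_1+\sigma_{2r+1}.
\]
Since $\sigma_{2r+1}=2e+4r(e-1)>\kappa_1$, we have $\kappa_2>2\kappa_1$. So this is a packing instance, and its last item can only go in the second bin. As $\Sigma<e$, a subset of the other items has total size $\kappa_1$ exactly when it has $r$ elements and carries half of $\sum n_i$. Finally, $\sigma=O(re)$, so $h=O(r)$. The binomial has $O(r)$ variables and exponents of size $O(re)$, and it is constructed in polynomial time. This proves NP-hardness.

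For the second statement, take a unary bin packing problem with $k$ bins of capacity $C$. We may assume that the total size lies between $C$ and $kC$. After adding items of size $1$, it equals $kC$. For $j=1,\dots,k$, enlarge the $j$-th bin to capacity $3^jC$ and add an item of size $(3^j-1)C$. This item is too large for the smaller bins, and it is larger than $C$. By descending induction on $j$, it must go in the $j$-th bin, where it leaves room $C$. Hence the new problem is equivalent to the original one.

Let $n_1,\dots,n_t$ be the sizes in the new problem, and let $e$ be the least power of two exceeding $4\max n_i$. Set
\[
w_i=4n_i-1,\qquad\ell_i=2e+1,\qquad\kappa_j=8e\cdot3^jC.
\]
Then $\sigma_i=8en_i$, so this packing instance has an exact packing if and only if the original items fit. The degree of its binomial, and the time needed to construct it, are bounded by a polynomial in $3^k$ and the input length. An algorithm running in time polynomial in the degree would therefore imply $\mathrm{FPT}=\mathrm{W}[1]$.
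\end{proof}

\end{document}
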